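\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\z}{\mathbb Z}
\newcommand{\zz}{\z/2}
\newcommand{\pp}{\mathbb P}
\newcommand{\xr}{X(\rr)}
\newcommand{\halg}{h_1^{\mathrm{alg}}}
\newcommand{\Halg}{H_1^{\mathrm{alg}}}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exemple}[equation]{Example}

\begin{document}

\title[Algebraic cycles on real elliptic surfaces]{Totally algebraic real regular\\ jacobian elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which topological types of real regular elliptic surfaces with a real section contain a surface whose mod $2$ homology is generated by real algebraic cycles.
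\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14P25 14J27 14C25
\par\medskip\noindent
\textit{Keywords:} elliptic surface, real algebraic cycle, dessin d'enfant
\end{quote}

\section{Introduction}\label{sec:intro}

Let $X$ be a nonsingular projective surface defined over $\rr$, with complex conjugation $\sigma$ and real part $\xr$. The fundamental classes of the real algebraic curves on $X$ generate a subgroup $\Halg(\xr)$ of $H_1(\xr,\zz)$, see \cite{BH}. We write $\halg$ and $h_1$ for the dimensions of these two groups, and $h_*$ for the total mod $2$ Betti number of $\xr$. The surface is {\em totally algebraic} if $\halg=h_1$. This is the condition under which every smooth closed curve on $\xr$ can be approximated by algebraic ones \cite[Chap.~12]{BCR}.

The number $\halg$ jumps in families, and the basic problem is to find which values it can take once the complex deformation family and the topology of $\xr$ are fixed. Rational surfaces are always totally algebraic \cite{Si}. The problem was solved for K3 surfaces by Mangolte \cite{Ma97}, for Enriques surfaces by Mangolte and van Hamel \cite{MvH}, and for hyperelliptic surfaces by Mangolte \cite{Ma03}. All these surfaces have geometric genus $p_g\leq 1$.

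For properly elliptic surfaces $p_g$ is unbounded, the period map is far from surjective, and much less is known. Mangolte \cite{Ma00} constructed, in each complex family of regular elliptic surfaces without multiple fibres, a real surface with $\halg=h_1=h^{1,1}$. As far as we know, the topological types of totally algebraic surfaces have not been determined in any of these families with $p_g\geq 2$. We determine them in all these families, for surfaces with a real section.

A {\em real regular jacobian elliptic surface} is a relatively minimal elliptic fibration $X\to\pp^1$ defined over $\rr$, with a real section and at least one singular fibre. Throughout, $k=\chi(\mathcal O_X)$, so that $p_g=k-1$ and $h^{1,1}=10k$. A {\em topological type} is the class of such surfaces with given $k$ and with real part homeomorphic to a given surface $\Sigma$. These types have been listed by Bihan and Mangolte \cite{BM}, see Theorem~\ref{theo:types}. We denote by $\Sigma_{a,b}$ the disjoint union of $a$ spheres and of one connected surface of Euler characteristic $-2b$, which is orientable exactly when $k$ is even. The $k$ types
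$$
\Sigma_{k+4\lambda,\;5k-4-4\lambda}\;,\qquad \lambda=0,1,\dots,k-1,
$$
will be called {\em special}. They are the extremal $(M-2)$-types of \cite{BM}.

\begin{theo}\label{theo:main}
Let $k\geq 2$ and let $\Sigma$ be a topological type of real regular jacobian elliptic surfaces with holomorphic Euler characteristic $k$. Put
$$
\mu(\Sigma)=\min\Bigl(h_1(\Sigma),\;5k+1-\tfrac12\chi(\Sigma)\Bigr).
$$
\begin{enumerate}
\item The type $\Sigma$ contains a totally algebraic surface if and only if
$$h_*(\Sigma)\leq 10k+2.$$
\item If $\Sigma$ is not special, or if $k\leq 3$, the values of $\halg$ on the surfaces of type $\Sigma$ are exactly $2,3,\dots,\mu(\Sigma)$.
\item If $\Sigma$ is special and $k\geq 4$, these values are $2,3,\dots,\mu(\Sigma)-1$ and possibly $\mu(\Sigma)$.
\end{enumerate}
\end{theo}

We do not know whether the value $\mu(\Sigma)$ occurs in (3). This has no bearing on (1), since these types have $h_*=12k-4>10k+2$.
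\medskip

The bound $\halg\leq\mu(\Sigma)$ is a classical consequence of Hodge theory, and we recall it in Section~\ref{sec:restrict}. The work lies in the existence statements. When $h_*(\Sigma)\geq 10k+2$, a surface reaching the bound must have the largest real Picard number that its topology allows. Moreover, its real N\'eron--Severi group must inject modulo $2$ into the homology of the real part.

Making an arbitrary class algebraic imposes $p_g$ conditions, whereas a component of a fibre costs only one. We therefore look for the algebraic classes in the singular fibres, whose contribution is computed in Section~\ref{sec:fibres}. In Section~\ref{sec:constr} we start from rigid elliptic surfaces given by symmetric trivalent graphs on the sphere. Some of their singular fibres are split to produce the spheres of $\Sigma$, and the others are kept to carry the homology of the handles. Three types, all with $k=3$, need one more class, which is not vertical. It is obtained by a Noether--Lefschetz argument of the kind introduced by M.~Green and used over $\rr$ by Benoist \cite{Be}.

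Dessins d'enfants were first used to construct real trigonal curves by Orevkov \cite{Or}, and were applied to real elliptic surfaces in \cite{BM,DIK}. Trees with loops at their ends describe the extremal polynomials of Stothers \cite{St}; the associated elliptic surfaces are studied in \cite{De}.

\section{Restrictions on algebraic cycles}\label{sec:restrict}

We begin with the list of topological types.

\begin{theo}[{\cite{BM}}]\label{theo:types}
The topological types with holomorphic Euler characteristic $k$ are the following:
\begin{itemize}
\item two tori if $k$ is even, two Klein bottles if $k$ is odd;
\item the surfaces $\Sigma_{a,b}$ with $0\leq a\leq a_0$ and $0\leq b\leq b_0$, where $(a_0,b_0)$ is either $(k-1+4\lambda,\,5k-1-4\lambda)$ with $0\leq\lambda\leq k$, or $(k+4\lambda,\,5k-4-4\lambda)$ with $0\leq\lambda\leq k-1$.
\end{itemize}
\end{theo}

Let $X$ be a real regular jacobian elliptic surface. It is simply connected. We denote by $O$ its real section and by $F$ a smooth real fibre, so that $K_X=(k-2)F$. Let $H_-$ be the sublattice of $H^2(X,\z)$ on which $\sigma^*=-1$. We use the following standard facts, see \cite{BH,Si,Ma97}. Since $\xr\neq\emptyset$, the group of real divisor classes is $H_-\cap H^{1,1}$. It maps onto $\Halg(\xr)$ by a homomorphism $D\mapsto[D]_\rr$, where $[D]_\rr$ is dual to the first Stiefel--Whitney class of the real part of $\mathcal O_X(D)$. Finally,
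\begin{equation}\label{eq:inter}
[D]_\rr\cdot[D']_\rr\equiv D\cdot D' \mod 2 .
\end{equation}

\begin{prop}\label{prop:bound}
We have $2\leq\halg\leq\mu(\xr)$.
\end{prop}

\begin{proof}
The classes $[O]_\rr$ and $[F]_\rr$ are independent by \eqref{eq:inter}. Let $m$ be the dimension of the $(-1)$-eigenspace of $\sigma^*$ on $H^{1,1}$; then $\halg\leq m$. As $\sigma^*$ exchanges $H^{2,0}$ and $H^{0,2}$, the Lefschetz formula reads $\chi(\xr)=2+10k-2m$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $D_1,\dots,D_r$ be real divisors whose classes $[D_i]_\rr$ are independent. If the complex surface $X$ has Picard number $r$, then $\halg=r$.
\end{lem}

\begin{proof}
We have $r\leq\halg\leq\operatorname{rk}(H_-\cap H^{1,1})\leq r$.
\end{proof}

For the type $\Sigma_{a,b}$ put $c=a+b-5k+1$. Then $h_1=2b+2$, $\chi=2a-2b$ and
\begin{equation}\label{eq:mu}
h_*(\Sigma_{a,b})=10k+2+2c\;,\qquad \mu(\Sigma_{a,b})=2b+2-\max(c,0)\;.
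\end{equation}
We write $\langle n\rangle\in\{0,1,2,3\}$ for the remainder of $n$ modulo $4$.

\begin{lem}\label{lem:arith}
Let $\Sigma_{a,b}$ be a non special type with $c\geq0$, and put $d=k-1-c$. Then $d\geq0$ and
\begin{equation}\label{eq:range}
0\leq b-c\leq 5d+4+4c\;,\qquad \langle b-c\rangle\leq d\;.
\end{equation}
\end{lem}

\begin{proof}
We have $a+b=6k-2-d$, so $d\geq0$ by Theorem~\ref{theo:types}. The first two inequalities say that $a\leq 5k-1$ and $b\leq 5k-1$. The last one is empty for $d\geq3$. If $d\leq2$, then, the type being non special, $b=5k-1-4\lambda-j$ with $0\leq j\leq d$. Hence $b-c=4(k-\lambda)+(d-j)$.
\end{proof}

\section{Singular fibres and real algebraic cycles}\label{sec:fibres}

Let $p$ and $q$ be real binary forms of degrees $4k$ and $6k$ without common root, and let $\Delta=4p^3+27q^2$. The equation
$$
w^2=x^3+p(u)x+q(u)
$$
defines a double covering of the Hirzebruch surface $\mathbb F_{2k}$. Its minimal resolution $X$ is a real regular jacobian elliptic surface with $\chi(\mathcal O_X)=k$. The fibre over a root of $\Delta$ of multiplicity $n$ is of type $I_n$. The real part of a smooth real fibre consists of a circle meeting $O$ and, when $\Delta<0$, of a second circle which we call the {\em oval}.

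A real root of $\Delta$ is called {\em positive} or {\em negative} according to the sign of $q$ at this root. There the cubic is $(x-x_0)^2(x+2x_0)$ with $q=2x_0^3$. Thus the branches of the node are real if the root is positive, and imaginary if it is negative.

At a positive root of multiplicity $n$, the double covering has a real local equation $yy'=u^n$. Hence all the components and nodes of the fibre of $X$ are real. The real part of this fibre is a closed chain of $n$ circles (a figure eight if $n=1$), with Euler characteristic $-n$. Over a simple negative root, the real part is a circle together with an isolated point.

\begin{lem}\label{lem:topology}
Suppose that $\Delta$ has a real root and that its negative roots are simple. Let $n_+$ and $n_-$ be the numbers of positive and negative roots, counted with multiplicity. Then $X$ is of type $\Sigma_{a,b}$, where $a$ is the number of components of $\{\Delta<0\}\subset\pp^1(\rr)$ with two negative endpoints, and $2a-2b=n_--n_+$.
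\end{lem}

\begin{proof}
Over a component of $\{\Delta<0\}$ the ovals sweep out a cylinder. At a negative endpoint this cylinder is closed by the isolated point. At a positive endpoint it is attached to a connected fibre which meets $O$. So, besides the component containing $O(\rr)$, the real part has exactly $a$ components, all spheres. Summing over the singular fibres gives $\chi(\xr)=n_--n_+$, and the orientability is given by Theorem~\ref{theo:types}.
\end{proof}

\begin{lem}\label{lem:indep}
Suppose in addition that $\Delta\geq0$ near each real root of even multiplicity. Then $O$, $F$ and the components of real fibres which do not meet $O$ have independent classes in $H_1(\xr,\zz)$.
\end{lem}

\begin{proof}
Consider a relation between these classes. Intersecting it with $F$ and then with $O$, we see that it involves neither $O$ nor $F$. Let $C_0,\dots,C_{n-1}$ be the components of a reducible real fibre, with $C_0\cdot O=1$, and let $\gamma$ be the part of the relation supported on $C_1,\dots,C_{n-1}$.

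If $n$ is odd, the matrix $(C_i\cdot C_j)_{i,j\geq1}$ has odd determinant $\pm n$, and $\gamma=0$ by \eqref{eq:inter}.

If $n$ is even, let $N$ be the part of $\xr$ over a small closed interval around the root. It retracts onto the singular fibre, so the circles $C_i(\rr)$ are independent in $H_1(N,\zz)$. The radical of the intersection form of $N$ is generated by the boundary circles. By hypothesis each of them is the whole real part of a fibre, hence is homologous in $N$ to $\sum_{i=0}^{n-1}C_i(\rr)$. As $\gamma$ does not involve $C_0$, it is either zero or has odd intersection with some cycle in $N$. Such a cycle misses all the other terms of the relation, so $\gamma=0$.
\end{proof}

The pairs of tori and of Klein bottles require a separate description.

\begin{exemple}\label{ex:tori}
Suppose that $\Delta\leq0$ on $\pp^1(\rr)$ and that all its real roots are double and negative. At such a root the double covering has a real local equation $y^2+y'^2=u^2$. The exceptional curve $E$ has a real circle, which takes the place of the oval, and it meets the other component of the fibre at two imaginary points. Thus $\xr$ is a union of two circle bundles over $\pp^1(\rr)$. The circle $E(\rr)$ is a fibre of the bundle which does not contain $O(\rr)$, so that $[O]_\rr$, $[F]_\rr$ and $[E]_\rr$ are independent.

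After a translation in $x$, this applies to
$$
w^2=(x-f)(x+f)(x-g),
$$
where $f$ and $g$ are coprime real forms of degree $2k$, the roots of $f$ are simple and not all imaginary, and $g>|f|$ on $\pp^1(\rr)$. The curve $x=f$, $w=0$ is a section of the second bundle. Hence $\halg=4$, and this surface is totally algebraic.
\end{exemple}

\section{Constructions}\label{sec:constr}

\subsection{Splitting singular fibres via dessins d'enfants}

By a {\em graph of level $k$} we mean a connected trivalent graph with $4k$ vertices, embedded in $\pp^1(\cc)$ and invariant under complex conjugation. Loops and multiple edges are allowed. Such a graph has $6k$ edges and $2k+2$ faces. The {\em size} of a face is its number of corners.

The graph meets $\pp^1(\rr)$ in disjoint {\em real edges} and in isolated {\em crossing points}, at which an edge is reversed by the conjugation. A face is {\em real} if it is invariant. Each real face contains exactly one of the remaining arcs of $\pp^1(\rr)$.

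\begin{lem}\label{lem:belyi}
Given a graph of level $k$, there are coprime real forms $p$ and $q$ of degrees $4k$ and $6k$, with simple roots, such that $J=4p^3/\Delta$ is ramified only over $0$, $1$, $\infty$ and $J^{-1}([0,1])$ is the given graph up to an equivariant homeomorphism. Each face contains one root of $\Delta$, whose multiplicity is the size of the face. The signs of the real roots alternate along $\pp^1(\rr)$, and both alternating choices occur. Moreover, $\Delta>0$ at the real vertices and $\Delta<0$ at the crossing points.
\end{lem}

\begin{proof}
Take an equivariant branched covering of degree $12k$ which sends the vertices to $0$, the midpoints of the edges to $1$ and the centres of the faces to $\infty$. By the Riemann existence theorem it becomes a real rational function $J$, see \cite{Or}. Its zeros are triple and those of $1-J$ are double. Since every real number has a real cube root, $J/(1-J)=4p^3/27q^2$ with $p$ and $q$ real.

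The form $q$ changes sign once on each real edge and at each crossing point, and it may be replaced by $-q$. At a real vertex, $\Delta=27q^2$. Near a crossing point we have $J\geq1$ on $\pp^1(\rr)$, and $1-J=27q^2/\Delta$.
\end{proof}

The next statement allows the roots of $\Delta$ to be split independently. Over $\cc$ this is due to Miranda and Persson \cite{MP}, and the collapsing of ovals in \cite{BM} is a real result of the same kind. For the Picard number, compare \cite{Kl}. We give a proof of the version that we need. A monic polynomial is {\em centred} by translating its roots so that their sum is zero.

\begin{prop}\label{prop:split}
Let $k\geq2$, let $(p,q)$ be as in Lemma~\ref{lem:belyi}, and let $u_i$ be the roots of $\Delta$, of multiplicities $n_i$. For a nearby pair of complex forms, let $\Delta_i$ be the monic factor of the discriminant whose roots are near $u_i$.
\begin{enumerate}
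\item The map sending a pair to the collection of the centred polynomials $\Delta_i$ has a local holomorphic section, compatible with complex conjugation.
\item Prescribe, symmetrically under conjugation, a splitting of each $u_i$: the multiplicities of the new roots, which of them are real, and the order of the real ones. Then arbitrarily close to $(p,q)$ there is a real pair with this splitting whose surface has Picard number $2+\sum(m-1)$. Here $m$ runs over the multiplicities of the new roots.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $u=\infty$ is not a root of $pq\Delta$.

(1) The source has dimension $10k+2$ and the target has dimension $\sum(n_i-1)=10k-2$. Let $(\dot p,\dot q)$ be in the kernel of the differential. Then $\dot\Delta$ vanishes to order at least $n_i-1$ at $u_i$, so $\dot J$ has a pole of order at most $n_i+1$ there. Also, $\dot J$ vanishes to order at least $2$ at the roots of $p$, and it vanishes at the roots of $q$. These are exactly the poles and zeros of $dJ$, with their orders. Hence $\dot J/dJ$ is a holomorphic vector field on $\pp^1$, and such fields form a space of dimension $3$. If $\dot J=0$, then $3\dot p/p=2\dot q/q$, and this function is constant since $p$ and $q$ are coprime. So the kernel has dimension at most $4$ and the map is a submersion. It remains to restrict it to a real complement of the kernel.

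(2) Let $B$ be a small ball in the space of ordered roots of the centred polynomials $\Delta_i$. The section given by (1) defines a family of double coverings over $B$. Near the singular points it has local equations $yy'=\prod_j(u-r_j)$, with $r_j$ holomorphic on $B$. It therefore has a simultaneous resolution \cite{Br}, and we identify the cohomology groups of the resolved surfaces.

Let $L\subset B$ be defined by equalities between roots belonging to a same $\Delta_i$, and let $N_L\subset H^2(X,\qq)$ be the space of classes which are of type $(1,1)$ at every point of $L$. Outside a countable union of proper analytic subsets of $L$, the rational N\'eron--Severi group is $N_L$. At a general point of $L$ the discriminant has $2k+2+\dim L$ distinct roots, so $O$ and the components of the fibres span a space of dimension $10k-\dim L$. We show by induction that this space is all of $N_L$.

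For $L=\{0\}$ this follows from $h^{1,1}=10k$. Otherwise choose $L'\subset L$ of the same kind and of codimension one. Then $N_L\subset N_{L'}$, and $N_{L'}$ is spanned by $O$, $F$ and integral classes $e$ with $e^2=-2$ and $e\cdot F=0$. If such a class is algebraic on some surface of the family, then $\chi(\mathcal O(e))=k-1>0$. So $e$ or $K_X-e$ is effective, and $e$ is a combination of components of fibres. Thus $N_L=N_{L'}$ would give $\dim N_{L'}\leq 10k-\dim L$, which is false. Hence $\dim N_L\leq\dim N_{L'}-1=10k-\dim L$, as required.

The prescribed splitting defines a nonempty open cone in a real form of one of the spaces $L$. Proper analytic subsets of $L$ meet it in sets of measure zero, and the result follows.
\end{proof}

We call a graph {\em admissible} if it has exactly one crossing point $P$ and its real faces carry alternating signs. The size of a real face has the parity of the number of real vertices at the ends of its real arc. So the two faces adjacent to $P$, which have opposite signs, are of odd size, and the other real faces are of even size. Write $2a+1$ for the total size of the negative faces, $2b+1$ for that of the positive faces, and $c+1$ for the number of positive faces. We call $(a,b)$ the {\em type} of the graph and $c$ its {\em defect}.

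\begin{prop}\label{prop:graphtosurf}
Suppose that there is an admissible graph of level $k\geq2$, type $(a,b)$ and defect $c$. Then $\halg$ takes all the values $2,\dots,2b+2-c$ on the type $\Sigma_{a,b}$. If $c=0$, it takes all the values $2,\dots,2b'+2$ on each type $\Sigma_{a',b'}$ with $0\leq a'\leq a$ and $0\leq b'\leq b$.
\end{prop}

\begin{proof}
Choose $(p,q)$ by Lemma~\ref{lem:belyi} so that the signs of the real roots are those of the faces, and apply Proposition~\ref{prop:split} as follows. Split the imaginary roots into simple roots, and the negative roots into simple real roots. The real arc of a positive face of size $n_i$ ends at a real vertex on at least one side. Split the root in this face into one real root of multiplicity $m_i$, where $1\leq m_i\leq n_i$, placed nearest to that vertex, and $n_i-m_i$ simple real roots. Since $\Delta>0$ at the vertex, the hypothesis of Lemma~\ref{lem:indep} holds.

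A negative face of size $n$ now contains $\lfloor n/2\rfloor$ components of $\{\Delta<0\}$. All the other components, including the one through $P$, have a positive endpoint. By Lemma~\ref{lem:topology} the surface is of type $\Sigma_{a,b}$. By Lemmas~\ref{lem:indep} and~\ref{lem:exact}, we have $\halg=2+\sum(m_i-1)$, and this number takes every value from $2$ to $2+(2b+1)-(c+1)$.

If $c=0$, there are just two real faces. We proceed in the same way, but keep only $2a'+1$ negative and $2b'+1$ positive roots real, counted with multiplicity, and make the others simple and imaginary.
\end{proof}

\subsection{Admissible graphs}

We start from the following graph $\Gamma_0$ of level $1$. Take real points $P<v<v'$. The graph consists of the circle with diameter $[P,v]$, the real edge $[v,v']$, and two conjugate edges issuing from $v'$, each of which ends at a vertex carrying a small loop. Its two real faces have sizes $1$ and $9$. According to the choice of signs it has type $(4,0)$ or $(0,4)$, and its defect is $0$.

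We use three operations. They are described in the upper half-plane and are performed symmetrically in the lower one. Each adds four vertices, and so raises the level by one.

\begin{itemize}
\item {\em Adding a loop.} Put a new vertex on an edge which has a real face on each side. Join it by a short edge, inside one of these faces, to a vertex carrying a small loop. Both half-planes being counted, the face on this side gains $8$ corners and the face on the other side gains $2$. On the edge through $P$, this adds $(4,1)$ or $(1,4)$ to the type, as we please. On an edge with the same negative face on both sides, it adds $(5,0)$. The defect is unchanged.

\item {\em Adding a bigon.} Replace a short arc of the upper half of the edge through $P$ by two parallel edges. Each of the two adjacent faces gains $4$ corners. This adds $(2,2)$ to the type, preserves the defect, and creates two conjugate faces of size $2$.

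\item {\em Adding a chain.} Let $\Phi$ and $\Phi'$ be the faces adjacent to $P$, in either order. Take points $v_1,v_2,v_3,v_4$, in this order, on the real arc of $\Phi$. Add the real edges $[v_1,v_2]$ and $[v_3,v_4]$, and two conjugate edges from $v_2$ to $v_3$. Remove a short arc from the upper half of the edge through $P$, and join the two loose ends to $v_1$ and $v_4$ by disjoint paths in the upper half of $\Phi$. Then $\Phi$ is cut into two real faces, which keep its sign and together gain $2$ corners. They are separated by a real face of size $2$ and of the opposite sign, and $\Phi'$ gains $8$ corners. This adds $(1,5)$ to the type if $\Phi$ is negative, and $(5,1)$ if $\Phi$ is positive. In both cases the defect increases by one.
\end{itemize}

\begin{prop}\label{prop:graphs}
\begin{enumerate}
\item Let $c,d\geq0$ and $k=c+d+1$, and let $b$ satisfy \eqref{eq:range}. There is an admissible graph of level $k$, type $(5k-1+c-b,\,b)$ and defect $c$.
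\item Let $k\geq2$ and $0\leq\lambda\leq k-1$. There is an admissible graph of level $k$, type $(k+4\lambda,\,5k-4-4\lambda)$ and defect $k-2$, which has two conjugate faces of size $2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume first that $c=0$, and put
$$
A_d=\{\,i+4j \;:\; i,j\geq0,\ i+j\leq d\,\}.
$$
Take $\Gamma_0$ with type $(4,0)$. Its upper edge issuing from $v'$ has the negative face on both sides. Add $d$ loops, of which $i$ contribute $(4,1)$, $j$ contribute $(1,4)$, and the others contribute $(5,0)$. This gives every type $(a,b)$ with $a+b=5d+4$ and $b\in A_d$. Reversing the signs gives those with $a\in A_d$.

If $d\geq5$, the set $A_d$ contains $0,1,\dots,4d-6$, and one of $a,b$ is at most $4d-6$. For smaller $d$ we have
$$
A_0=\{0\},\qquad A_1=\{0,1,4\},\qquad A_2=\{0,1,2,4,5,8\},
$$
$$
A_3=\{0,\dots,6,8,9,12\},\qquad A_4=\{0,\dots,10,12,13,16\}.
$$
In each case $A_d\cup(5d+4-A_d)$ is the set of integers $b$ with $0\leq b\leq5d+4$ and $\langle b\rangle\leq d$.

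For arbitrary $c$, write $b-c=b_0+4t$ with $0\leq b_0\leq5d+4$ and $0\leq t\leq c$. To the graph of type $(5d+4-b_0,\,b_0)$ just constructed, add $t$ chains contributing $(1,5)$ and $c-t$ chains contributing $(5,1)$.

(2) Part (1) with $d=0$ and $c=k-2$ gives a graph of level $k-1$ and type $(k-2+4\lambda,\,5k-6-4\lambda)$. Add a bigon to it.
\end{proof}

\subsection{The special types with $k=3$}

\begin{prop}\label{prop:three}
For $k=3$, each special type contains a totally algebraic surface.
\end{prop}

\begin{proof}
The graph of Proposition~\ref{prop:graphs}(2) has two positive faces, one of odd size and one of even size $n$. Using Proposition~\ref{prop:split}(1), split the negative roots into simple real roots and leave the other roots unsplit. The resulting surface $X$ has the required type, and its discriminant has two imaginary double roots $u_0$ and $\bar u_0$.

Lemma~\ref{lem:indep} provides $h_1-1$ real curves with independent classes. Modulo $2$, the radical of their intersection matrix is generated by the sum $R=C_1+C_3+\dots+C_{n-1}$ of every other component of the fibre $I_n$, and $[R]_\rr\neq0$. By \eqref{eq:inter}, it is enough to deform $X$ so as to keep these curves and to acquire a real divisor having odd intersection with $R$.

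We first show that some $\alpha\in H_-$ has odd intersection with $R$. Suppose not. Since $H^2(X,\z)$ is unimodular and $H_-$ is primitive, there is an integral class $\beta$ such that $2\beta\cdot\alpha=R\cdot\alpha$ for all $\alpha\in H_-$. As $H_-$ is nondegenerate, $R=\beta-\sigma^*\beta$. Thus $\mathcal O_X(R)$ is topologically isomorphic to $M\otimes\sigma^*\overline M$, where $c_1(M)=\beta$. The latter bundle has an obvious real structure with trivial real part. Now $X$ is simply connected and has real points, so two real structures on a line bundle differ by a factor $\exp\varphi$ with $\varphi+\overline{\varphi\circ\sigma}=0$, and they are conjugate by $\exp(\varphi/2)$. Hence $[R]_\rr=0$, a contradiction.

For small $z\in\cc$, Proposition~\ref{prop:split}(1) gives a real pair whose centred factors at $u_0$ and $\bar u_0$ are $t^2-z^2$ and $t^2-\bar z^2$, the other centred factors being unchanged. Choosing conjugate simultaneous resolutions at $u_0$ and $\bar u_0$, we get a real analytic family of real surfaces $X_z$ with $X_0=X$. In this family the topological type and the reducible real fibres are preserved.

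The holomorphic $2$-forms on $X_z$ have the basis $\omega_i=u^i\,du\wedge dx/w$, $i=0,1$, and $\sigma^*\omega_i=\bar\omega_i$. The periods of a class $\xi\in H_-$ are therefore purely imaginary, and $\xi$ is algebraic on $X_z$ exactly when
$$
\Pi_\xi(z)=\bigl(\operatorname{Im}(\xi\cdot\omega_0),\;\operatorname{Im}(\xi\cdot\omega_1)\bigr)\in\rr^2
$$
vanishes. Let $e$ be the class of the vanishing sphere over the segment joining the two roots $u_0\pm z+O(|z|^2)$. The period of $dx/w$ on the vanishing loop of the fibre is holomorphic and nonzero near $u_0$. Integrating it along the segment gives
$$
e\cdot\omega_i=\kappa\,z\,u_0^{\,i}+O(|z|^2)\;,\qquad \kappa\neq0 .
$$
For $\eta=e-\sigma^*e\in H_-$ we deduce that
$$
\Pi_\eta(z)=2\bigl(\operatorname{Im}(\kappa z),\;\operatorname{Im}(\kappa zu_0)\bigr)+O(|z|^2).
$$
Since $u_0\notin\rr$, this map is a local diffeomorphism at $0$. By the implicit function theorem, the equation $\Pi_\eta(z)+\Pi_\alpha(z)/2m=0$ has a small solution for every large integer $m$. On the corresponding surface, $\alpha+2m\eta$ is the class of a real divisor, and its intersection with $R$ is odd.
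\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

By Proposition~\ref{prop:bound}, the values of $\halg$ lie between $2$ and $\mu(\Sigma)$. We realize them type by type, following Theorem~\ref{theo:types}.

Let $\Sigma$ be a pair of tori or of Klein bottles, so that $\mu(\Sigma)=4$. The value $4$ is given by Example~\ref{ex:tori}. Consider the graph formed by a circle crossing $\pp^1(\rr)$ twice, with $k$ loops added in each half-plane. Its two real faces have even sizes and opposite signs, and $\Delta<0$ at both crossing points. Apply Proposition~\ref{prop:split}(2), making all the roots simple and imaginary, or all except one double negative root. By Example~\ref{ex:tori} and Lemma~\ref{lem:exact}, we obtain surfaces of type $\Sigma$ with $\halg=2$ and $\halg=3$.

Now let $\Sigma=\Sigma_{a,b}$ and $c=a+b-5k+1$, so that $\mu(\Sigma)$ is given by \eqref{eq:mu}.

Suppose that $\Sigma$ is not special and $c\geq0$. Lemma~\ref{lem:arith} and Proposition~\ref{prop:graphs}(1) give an admissible graph of level $k$, type $(a,b)$ and defect $c$. Proposition~\ref{prop:graphtosurf} then yields all the values up to $2b+2-c=\mu(\Sigma)$.

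Suppose that $\Sigma$ is not special and $c<0$. The interval $[b,\,5k-1-a]$ contains at least two integers. One of them, say $b_0$, satisfies $\langle b_0\rangle\leq k-1$. Indeed, this can only fail if $k=2$ and the interval is $[2,3]$ or $[6,7]$, and these two cases are the special types. Proposition~\ref{prop:graphs}(1) gives a graph of level $k$, type $(5k-1-b_0,\,b_0)$ and defect $0$. The second part of Proposition~\ref{prop:graphtosurf} yields all the values up to $2b+2=\mu(\Sigma)$.

Suppose that $\Sigma$ is special, so that $c=k-3$. Propositions~\ref{prop:graphs}(2) and~\ref{prop:graphtosurf} yield all the values up to $2b+4-k$. This number is $\mu(\Sigma)$ if $k=2$, and $\mu(\Sigma)-1$ if $k\geq3$. For $k=3$, the value $\mu(\Sigma)=h_1(\Sigma)$ is given by Proposition~\ref{prop:three}.

This proves (2) and (3). Finally, $\mu(\Sigma)=h_1(\Sigma)$ if and only if $h_*(\Sigma)\leq10k+2$, and no special type with $k\geq4$ satisfies this inequality. Hence (1) follows from (2) and Proposition~\ref{prop:bound}. \qed

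\end{document}
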